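\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\eqdef{\triangleq}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Prob{\mathbf{P}}
\def\Var{\operatorname{Var}}

\title{A short proof of the smoothed empirical Wasserstein rates,\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_n$ be the empirical measure of $n$ iid samples from a $K$-subgaussian law $\PP$ on $\RR^d$, and let $\gamma=\mathcal N(0,\sigma^2I_d)$. Block, Jia, Polyanskiy and Rakhlin proved that $W_2(\PP_n*\gamma,\PP*\gamma)$ decays at rate $n^{-1/2}$ if $K<\sigma$. For $K>\sigma$ and $d=1$ they found the worst-case rate $n^{-\alpha+o(1)}$, where $\alpha=\frac{(\sigma^2+K^2)^2}{4(\sigma^4+K^4)}$. We give short proofs of both theorems. The two upper bounds come from one transport inequality and H\"older's inequality, and the two lower bounds from one example and one test function. The argument shows that the same exponent $\alpha$ holds in every dimension, and it reduces the factor $n^{o(1)}$ in the upper bound to a power of $\log n$. We also prove their third theorem, on the KL divergence, with $(\log n)^d/n$ improved to $(\log n)^{d/2}/n$.
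\end{abstract}

\section{Introduction and main results}

Let $X_1,\dots,X_n$ be independent samples from a law $\PP$ on $\RR^d$, and write $\PP_n=\frac1n\sum_{i}\delta_{X_i}$. The Wasserstein distance
$$W_2(\mu,\nu)^2=\inf\{\EE|Y-Y'|^2:\ Y\sim\mu,\ Y'\sim\nu\}$$
between $\PP_n$ and $\PP$ can decay as slowly as $n^{-1/d}$ when $d\ge3$~\cite{Dud69}. Goldfeld, Greenewald, Niles-Weed and Polyanskiy~\cite{GGNP20} showed that Gaussian smoothing gives upper bounds whose exponent is free of the dimension. The measures to be compared are then
$$\mu_n\eqdef\PP_n*\mathcal N(0,\sigma^2I_d),\qquad \mu\eqdef\PP*\mathcal N(0,\sigma^2I_d),$$
and $X\sim\PP$ is assumed to be $K$-subgaussian:
\begin{equation}\label{eq:subg}
\EE e^{\xi\cdot(X-\EE X)}\le e^{K^2|\xi|^2/2}\qquad\forall \xi\in\RR^d .
\end{equation}
The dependence of the rate on $K/\sigma$ was determined by Block, Jia, Polyanskiy and Rakhlin~\cite{BJPR22}. We reprove their three principal theorems, keeping their numbering.
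\begin{enumerate}
\item Theorem~\ref{th:threshold} places the threshold for the rate $\EE W_2^2=\mathcal O(1/n)$ at $K=\sigma$.
\item Theorem~\ref{th:rate} gives the exact exponent for $K>\sigma$. It is proved in~\cite{BJPR22} for $d=1$, and here for all $d$.
\item Theorem~\ref{th:kl} says that the KL divergence never exceeds $1/n$ by more than a power of $\log n$. We halve that power.
\end{enumerate}
Apart from elementary inequalities, the only result quoted in these proofs is Brenier's theorem, which for $d=1$ is the optimality of the increasing rearrangement.

Recall that $\mu$ satisfies the $T_2$ inequality if $W_2^2(\nu,\mu)\le C\,D_{KL}(\nu\|\mu)$ for some $C$ and all $\nu$, and that the log-Sobolev inequality (LSI) implies $T_2$~\cite{OV00}. Taking $\nu=\mu_n$ and comparing Theorem~\ref{th:kl} with the lower bound of Theorem~\ref{th:rate}, we recover the application made in~\cite{BJPR22}.

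\begin{corollary}
If $K>\sigma$, both $T_2$ and the LSI fail for $\PP*\mathcal N(0,\sigma^2)$ for some $K$-subgaussian $\PP$ on $\RR$.
\end{corollary}

\subsection{Main results and proof ideas}

In the three theorems $d\ge1$ and $n\ge2$ are arbitrary, and $C$ depends only on $K,\sigma,d$.

\begin{theorem}\label{th:threshold}
If $K<\sigma$, every $K$-subgaussian $\PP$ on $\RR^d$ satisfies $\EE W_2^2(\mu_n,\mu)\le C/n$. If $K>\sigma$, some $K$-subgaussian $\PP$ on $\RR^d$ satisfies $\lim_{n\to\infty}n\,\EE W_2^2(\mu_n,\mu)=\infty$.
\end{theorem}

\begin{theorem}\label{th:rate}
Let $K>\sigma$ and $\alpha=\frac{(\sigma^2+K^2)^2}{4(\sigma^4+K^4)}<\frac12$.
\begin{enumerate}
\item (Lower Bound) For some $K$-subgaussian $\PP$ on $\RR^d$ and infinitely many $n$,
$$\EE W_2(\mu_n,\mu)\ge n^{-\alpha-C(\log n)^{-1/3}}.$$
\item (Upper Bound) For every $K$-subgaussian $\PP$ on $\RR^d$,
$$\EE W_2^2(\mu_n,\mu)\le C\,n^{-2\alpha}(\log n)^{d+1}.$$
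\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{BJPR22} these bounds have the form $n^{-\alpha-\delta_n}$ and $n^{-2\alpha+\delta_n}$ with $0<\delta_n\to0$. Here $\delta_n$ is of order $(\log n)^{-1/3}$ and $\log\log n/\log n$, respectively. Our upper bound also holds at $K=\sigma$, with $\alpha=\frac12$.
\end{remark}

\paragraph{Previous results.}
Theorem~\ref{th:threshold} was obtained in~\cite{GGNP20} for $K<\sigma/2$ and for $K>\sqrt2\sigma$. Nietert, Goldfeld and Kato~\cite{NGK21} proved $\EE W_2=\mathcal O(n^{-1/2})$ for $K<\sigma/\sqrt2$, using a dual Sobolev norm with Gaussian weight. Rates under polynomial moment assumptions are studied in~\cite{CMP25}.

The only proofs of the sharp statements that we know are those of~\cite{BJPR22}; see also the thesis~\cite{Jia22}. There, Theorem~\ref{th:threshold} rests on two estimates of the $\chi^2$-information, on reductions from~\cite{GGNP20}, and through them on an LSI for Gaussian mixtures~\cite{WW16}. The upper bound of Theorem~\ref{th:rate} has a separate, one-dimensional proof. It combines a perturbation bound for quantiles, uniform weighted concentration of the empirical CDF, a comparison of tails with densities, and regularity of the density. The lower bound uses a second example and the Berry--Esseen theorem. The proofs below use none of these results.

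\begin{proof}[Proof Idea]
By translating and scaling, we assume from now on that $\EE X=0$ and $\sigma=1$. Let $\varphi$ be the standard Gaussian density, and let $\rho(y)=\EE\varphi(y-X)$ be the density of $\mu$. Sliding a Gaussian from $0$ to $x$ along a segment creates the flux $x\int_0^1\varphi(y-tx)\,dt$ at the point $y$. Hence $\mu$ is carried to $\mu_n$ by a flux that is a centered iid average. Its variance at $y$ is at most $V(y)/n$, where
$$V(y)\eqdef\sup_{0\le t\le1}\EE\left[(1+|X|^2)\,\varphi(y-tX)^2\right].$$
The cost of a flux is at most quadratic in its size, with weight $1/\rho$, and also at most linear. The first proposition lets us choose the better bound at each point.

\begin{proposition}\label{prop:transport}
For every $K>0$ and every centered $K$-subgaussian $\PP$,
$$\EE W_2^2(\mu_n,\mu)\le C\int_{\RR^d}\min\left\{\frac{V(y)}{n\rho(y)},\ (1+|y|)\sqrt{\frac{V(y)}n}\right\}dy .$$
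\end{proposition}

The second compares $V$ with $\rho$, by interpolating between $t=0$ and $t=1$.

\begin{proposition}\label{prop:variance}
Let $\PP$ be centered and $K$-subgaussian.
\begin{enumerate}
\item[(a)] If $K\ge1$, then $V(y)\le C(1+|y|)^{d+2}\rho(y)^\beta$, where $\beta\eqdef\frac{4K^2}{(1+K^2)^2}\le1$.
\item[(b)] If $K<1$, then $V(y)\le Ce^{-c|y|^2}\rho(y)$ for some $c=c(K)>0$.
\end{enumerate}
\end{proposition}

Both upper bounds follow by integration. For the lower bounds, we use widely spaced atoms and measure with a ramp function how much mass has to cross the gap in front of each atom.
\renewcommand{\qedsymbol}{}
\end{proof}

Several ideas here are borrowed. The quadratic half of Proposition~\ref{prop:transport} is a form of Peyre's inequality $W_2(\nu,\mu)\le2\|\nu-\mu\|_{\dot H^{-1}(\mu)}$~\cite{Pey18}. Inequalities of this type were applied to smoothed empirical measures in~\cite{NGK21}, together with the lower bound on $\rho$ in~\eqref{eq:rho}. Moving one Gaussian to another along a path is familiar from the work of Menz and Schlichting~\cite{MS14}. The growth estimate~\eqref{eq:growth} adapts an argument of Colombo and Fathi~\cite{CF19}. The exponent $\beta$, the split at density level $n^{-2\alpha}$ and the location of the gaps come from~\cite{BJPR22}. Our example is a variant of those in~\cite{GGNP20,BJPR22}.

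\begin{theorem}\label{th:kl}
For all $K,\sigma>0$, every $K$-subgaussian $\PP$ on $\RR^d$ satisfies
$$\EE D_{KL}(\mu_n\|\mu)\le C\,\frac{(\log n)^{d/2}}n .$$
If $K<\sigma$, the logarithm can be omitted.
\end{theorem}

\begin{remark}
The bound $(\log n)^d/n$ of~\cite{BJPR22} is proved through R\'enyi information. We use only the second moment of the density of $\mu_n$ at a point. Wibisono, Wu and Yang~\cite[Lemma 2]{WWY24} use a related second-moment computation for the Hellinger distance.
\end{remark}

\subsection{Organization of this Paper}
Sections~\ref{sec:transport} and~\ref{sec:variance} establish the two propositions. Section~\ref{sec:lower} contains the lower bounds of Theorems~\ref{th:threshold} and~\ref{th:rate}, and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:kl} treats the KL divergence.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\Prob$ for the probability of an event, and $Z$ for a standard Gaussian vector independent of $X$. The density of $\mu_n$ is $\rho_n(y)=\frac1n\sum_i\varphi(y-X_i)$, and $W\eqdef W_2(\mu_n,\mu)$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\mathcal O$, depend only on $K$ and $d$. With $\kappa\eqdef K^{-2}$ we have
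$$\beta=\frac{4\kappa}{(1+\kappa)^2},\qquad 2\alpha=\frac1{2-\beta}.$$

We will use $\varphi,\rho\le1$ and three elementary facts. First, \eqref{eq:subg} gives
\begin{equation}\label{eq:mom}
\EE e^{\lambda|X|^2/2}=\EE e^{\sqrt\lambda\,Z\cdot X}\le\EE e^{\lambda K^2|Z|^2/2}=(1-\lambda/\kappa)^{-d/2},\qquad0\le\lambda<\kappa .
\end{equation}
Second, with $c_0\eqdef\min\{1,\kappa\}/16$,
\begin{equation}\label{eq:rho}
\varphi(y)\lesssim\rho(y)\lesssim e^{-2c_0|y|^2}.
\end{equation}
The left bound is Jensen's inequality: $\rho(y)/\varphi(y)=\EE e^{y\cdot X-|X|^2/2}\ge e^{-\EE|X|^2/2}$. For the right bound, $|y|^2\le2|y-x|^2+2|x|^2$ gives $e^{2c_0|y|^2}\varphi(y-x)\le e^{\kappa|x|^2/4}$, and~\eqref{eq:mom} applies. Third, for fixed $m\ge0$, $c>0$ and $0<\theta\le1$,
\begin{equation}\label{eq:int}
\int_{\RR^d}(1+|y|)^m\min\{n^{-\theta},e^{-c|y|^2}\}\,dy\lesssim n^{-\theta}(\log n)^{(m+d)/2}.
\end{equation}
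To see this, use the first term of the minimum on the ball $c|y|^2\le2\log n$. Outside the ball, the second term is at most $n^{-1}e^{-c|y|^2/2}$.

\section{Proof of Proposition~\ref{prop:transport}}\label{sec:transport}

We test $\mu_n-\mu$ against the potential of the optimal map. Brenier's theorem~\cite[Theorem 2.12]{Vil03} states that if $\mu,\nu$ are laws with finite second moments and $\mu$ has a density, then there is a convex function $u$ whose gradient $T=\nabla u$, defined $\mu$-a.e., pushes $\mu$ to $\nu$ and satisfies $W_2^2(\nu,\mu)=\int|T(y)-y|^2d\mu(y)$.

\begin{proof}
Let $M\eqdef\int e^{c_0|y|^2}\rho_n(y)\,dy\ge1$. By~\eqref{eq:rho}, $\EE M\lesssim1$. Fix a sample with $M<\infty$ and apply Brenier's theorem with $\nu=\mu_n$. Since $\rho>0$, the convex function $u$ is finite everywhere, and so it is locally Lipschitz. Set $f(y)=u(y)-|y|^2/2$. Then $\nabla f(y)=T(y)-y$ a.e., and $W^2=\int|\nabla f|^2\rho$.

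\emph{Growth of $\nabla f$.} Suppose $T(y)\ne0$, and let $B$ be the unit ball centered at $y+2T(y)/|T(y)|$. Since $T$ is monotone, a.e.\ $z\in B$ satisfies
$$3|T(z)|\ge T(z)\cdot(z-y)\ge T(y)\cdot(z-y)\ge|T(y)| .$$
Hence $M\ge\int_Be^{c_0|T(z)|^2}\rho(z)\,dz\gtrsim e^{c_0|T(y)|^2/9-(|y|+3)^2/2}$ by~\eqref{eq:rho}. Taking logarithms and using $\log M\le M$, we get
\begin{equation}\label{eq:growth}
|\nabla f(y)|\lesssim(1+|y|)\sqrt M\qquad\text{for a.e. }y .
\end{equation}
This bound also justifies the differentiation under the integral and the use of Fubini's theorem in the next step.

\emph{The flux.} Define
$$j_x(y)\eqdef x\int_0^1\varphi(y-tx)\,dt,\qquad J(y)\eqdef\frac1n\sum_{i=1}^nj_{X_i}(y)-\EE j_X(y).$$
Integrating the derivative of $t\mapsto(f*\varphi)(tx)$ gives $(f*\varphi)(x)-(f*\varphi)(0)=\int\nabla f\cdot j_x$. Integrating this against $\PP_n-\PP$ gives $\int f\,d(\mu_n-\mu)=\int\nabla f\cdot J$.

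By convexity, $u(T(y))-u(y)\ge T(y)\cdot(T(y)-y)$. Equivalently, $f(T(y))-f(y)\ge\frac12|T(y)-y|^2$. Integrating against $\mu$, we find $W^2\le2\int\nabla f\cdot J$. Therefore
\begin{equation}\label{eq:min}
W^2=2W^2-W^2\le\int\left(4|\nabla f||J|-\rho|\nabla f|^2\right)\le4\int\min\left\{\frac{|J|^2}\rho,\ |\nabla f||J|\right\}.
\end{equation}
In the last step we either maximize over $|\nabla f|$ or drop the negative term.

\emph{Expectation.} Independence and Jensen's inequality in $t$ give
$$\EE|J(y)|^2\le\frac1n\EE|j_X(y)|^2\le\frac{V(y)}n .$$
By Cauchy--Schwarz, $\EE[\sqrt M\,|J(y)|]\lesssim\sqrt{V(y)/n}$. Now insert~\eqref{eq:growth} in~\eqref{eq:min}, take expectations, and use $\EE\min\le\min\EE$.
\end{proof}

\section{Proof of Proposition~\ref{prop:variance}}\label{sec:variance}

Both parts rest on the following identity, which is checked by expanding the squares:
\begin{equation}\label{eq:interp}
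\varphi(y-tx)=\varphi(y)^{1-t}\,\varphi(y-x)^t\,e^{t(1-t)|x|^2/2}.
\end{equation}
Fix $t\in[0,1]$. All constants below are uniform in $t$.

\begin{proof}[Proof of (a)]
We have $\beta t(1+\kappa-t)\le\beta(1+\kappa)^2/4=\kappa$, that is,
$$\beta t(1-t)\le\kappa(1-\beta t).$$
This is the inequality that determines $\beta$. Raising~\eqref{eq:interp} to the power $\beta$, we obtain
$$\varphi(y-tx)^2\le\varphi(y-tx)^\beta\le\varphi(y)^{\beta(1-t)}\,\varphi(y-x)^{\beta t}\left(e^{\kappa|x|^2/2}\right)^{1-\beta t}.$$
For $R\ge1$, \eqref{eq:mom} with $\lambda=\kappa(1-R^{-2})$ shows that $\EE[e^{\kappa|X|^2/2}\mathbf 1_{|X|\le R}]\le e^{\kappa/2}R^d$. So H\"older's inequality and~\eqref{eq:rho} give
$$\EE\left[\varphi(y-tX)^2\mathbf 1_{|X|\le R}\right]\le\varphi(y)^{\beta(1-t)}\rho(y)^{\beta t}\left(e^{\kappa/2}R^d\right)^{1-\beta t}\lesssim R^d\rho(y)^\beta .$$
Also $\EE[(1+|X|^2)\mathbf 1_{|X|>R}]\lesssim e^{-\kappa R^2/4}$ by~\eqref{eq:mom}. Thus
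$$V(y)\lesssim R^{d+2}\rho(y)^\beta+e^{-\kappa R^2/4}.$$
Take $R=2K(1+|y|)$. The last term is then $e^{-(1+|y|)^2}\lesssim\varphi(y)\lesssim\rho(y)\le\rho(y)^\beta$.
\end{proof}

\begin{proof}[Proof of (b)]
Now $\kappa>1$, so we can fix $\eta\in(0,1)$ with $\lambda\eqdef1+2\eta<\kappa$. Put $s=(1-\eta)t$ and $s'=(1+\eta)t$. The parallelogram law gives
$$\varphi(y-tx)^2\le\varphi(y-sx)\,\varphi(y-s'x)\,e^{\eta^2|x|^2}.$$
By~\eqref{eq:interp} and the bound $(1-s)(\lambda-s)\ge3\eta^2$,
\begin{align*}
\varphi(y-sx)&=\varphi(y-x)^s\left(\varphi(y)e^{\lambda|x|^2/2}\right)^{1-s}e^{-(1-s)(\lambda-s)|x|^2/2}\\
&\le\left(\varphi(y-x)+\varphi(y)e^{\lambda|x|^2/2}\right)e^{-3\eta^2|x|^2/2}.
\end{align*}
Moreover $(1+|x|^2)\,\varphi(y-s'x)\,e^{-\eta^2|x|^2/2}\lesssim e^{-c|y|^2}$, because $|y|^2\le2|y-s'x|^2+8|x|^2$. Combining the three estimates, and then using~\eqref{eq:mom} and~\eqref{eq:rho},
\[
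V(y)\lesssim e^{-c|y|^2}\left(\rho(y)+\varphi(y)\,\EE e^{\lambda|X|^2/2}\right)\lesssim e^{-c|y|^2}\rho(y).\qedhere
\]
\end{proof}

\section{Proof of the Lower Bounds in Theorems~\ref{th:threshold} and~\ref{th:rate}}\label{sec:lower}

It suffices to treat $d=1$. Indeed, a $K$-subgaussian law placed on a coordinate axis of $\RR^d$ remains $K$-subgaussian, and projecting onto that axis does not increase $W_2$. The next lemma bounds the cost of moving a random excess of mass across an interval of small measure.

\begin{lemma}\label{lem:gap}
For $a\in\RR$, let $I=[a-1,a+2]$, $h(y)=\min\{1,(y-a)_+\}$ and $g=h*\varphi$. If $\mu(I)\le q\le v\le\Var g(X)$, then
$$\EE W\ge\frac1{32}\sqrt{\frac v{nq}}\qquad\text{for all }n\ge v/q^2 .$$
\end{lemma}

\begin{proof}
The function $h$ is $1$-Lipschitz with values in $[0,1]$, and $h(y')=h(y)$ whenever $y\notin I$ and $|y'-y|\le1$. Hence
$$|h(y')-h(y)|\le|y'-y|\,\mathbf 1_I(y)+|y'-y|^2 .$$
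Let $\Delta\eqdef\int h\,d(\mu_n-\mu)=\frac1n\sum_ig(X_i)-\EE g(X)$. Integrating against an optimal coupling of $\mu$ and $\mu_n$, and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:delta}
|\Delta|\le\sqrt q\,W+W^2 .
\end{equation}
Write $w=\Var g(X)$, so that $nw\ge v^2/q^2\ge1$. Since $0\le g\le1$,
$$\EE\Delta^2=\frac wn,\qquad\EE\Delta^4\le\frac w{n^3}+\frac{3w^2}{n^2}\le\frac{4w^2}{n^2}.$$
The Paley--Zygmund inequality gives $\Prob(\Delta^2\ge\frac w{4n})\ge\frac9{16}\cdot\frac14>\frac18$. Put $m=\sqrt{v/n}\le q$. On this event $|\Delta|\ge m/2$. This forces $W\ge m/(4\sqrt q)$, since otherwise the right side of~\eqref{eq:delta} would be less than $m/4+m/16$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $K>1$, so that $\kappa<1$. Put $r_k=2^{3^k}$, and define $\PP$ by
$$\Prob(X=r_k)=\Prob(X=-r_k)=2^{-k-1}e^{-\kappa r_k^2/2},\qquad k\ge1,$$
with the remaining mass, which is positive, at $0$. The odd moments vanish, and for $j\ge1$
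$$\EE X^{2j}\le\sup_{r>0}r^{2j}e^{-\kappa r^2/2}=K^{2j}(2j/e)^j\le K^{2j}(2j-1)!!=\EE(KZ)^{2j}.$$
Here we used $\frac12\int_0^{2j}\log x\,dx\le\sum_{i=1}^j\log(2i-1)$, which holds by concavity. Summing the exponential series proves~\eqref{eq:subg}.

Let $\tau=(1+\kappa)/2<1$, and note that $\tau^2=\kappa+(1-\tau)^2$ and $\beta=\kappa/\tau^2$. For large $k$, write $r=r_k$ and take $a=\tau r$ in Lemma~\ref{lem:gap}. Either $X\le r_{k-1}=r^{1/3}$ or $X\ge r$, and the second event has probability at most $e^{-\kappa r^2/2}$. The bound $\Prob(Z\ge z)\le e^{-z^2/2}$ for $z\ge0$ therefore gives, for large $k$,
$$\mu(I)\le e^{-(\tau r-1-r^{1/3})^2/2}+e^{-\kappa r^2/2-((1-\tau)r-2)^2/2}\le e^{-\tau^2r^2/2+r^{4/3}}\eqdef q_k .$$
Since $0<\tau<1$, we have $g(0)\to0$ and $g(r)\to1$ as $k\to\infty$. So for large $k$,
$$\Var g(X)\ge\Prob(X=0)\,\Prob(X=r)\,(g(r)-g(0))^2\ge e^{-\kappa r^2/2-r}\eqdef v_k .$$
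Finally $v_k/q_k\to\infty$, because $\tau^2>\kappa$. Thus for every large $k$ the lemma yields
\begin{equation}\label{eq:lower}
\EE W\ge\frac1{32}\sqrt{\frac{v_k}{nq_k}}\qquad\text{for all }n\ge n_k\eqdef\lceil v_k/q_k^2\rceil .
\end{equation}

For Theorem~\ref{th:threshold}, \eqref{eq:lower} gives $\liminf_{n}n\,\EE W^2\ge32^{-2}v_k/q_k$, and we let $k\to\infty$.

For Theorem~\ref{th:rate}, take $n=n_k$. Then
$$\log n_k=\left(\tau^2-\frac\kappa2\right)r^2+\mathcal O(r^{4/3})=\frac{\tau^2r^2}{4\alpha}+\mathcal O(r^{4/3}),$$
and~\eqref{eq:lower} gives $\EE W\gtrsim\sqrt{q_k}\ge e^{-\tau^2r^2/4}\ge n_k^{-\alpha}e^{-C(\log n_k)^{2/3}}$. Enlarging $C$ absorbs the constant factor.
\end{proof}

\section{Proof of the Upper Bounds in Theorems~\ref{th:threshold} and~\ref{th:rate}}\label{sec:upper}

We insert Proposition~\ref{prop:variance} in Proposition~\ref{prop:transport}.

\begin{proof}
If $K<1$, part (b) gives $\EE W^2\lesssim\frac1n\int e^{-c|y|^2}dy\lesssim\frac1n$. This completes Theorem~\ref{th:threshold}.

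If $K\ge1$, part (a) gives
$$\EE W^2\lesssim\int(1+|y|)^{d+2}\min\left\{\frac{\rho(y)^{\beta-1}}n,\ \frac{\rho(y)^{\beta/2}}{\sqrt n}\right\}dy .$$
The first term of the minimum is nonincreasing in $\rho$, and the second is increasing. Both equal $n^{-2\alpha}$ at $\rho=n^{-2\alpha}$, since $2\alpha(2-\beta)=1$. So the minimum is at most $n^{-2\alpha}$. By~\eqref{eq:rho} it is also $\lesssim e^{-c_0\beta|y|^2}$. Now~\eqref{eq:int} with $m=d+2$ and $\theta=2\alpha$ gives $\EE W^2\lesssim n^{-2\alpha}(\log n)^{d+1}$. This completes Theorem~\ref{th:rate}.
\end{proof}

\section{Proof of Theorem~\ref{th:kl}}\label{sec:kl}

\begin{proof}
Fix $y$ and let $S(y)=\EE\varphi(y-X)^2$. Then $\EE\rho_n=\rho$ and $\EE\rho_n^2\le\rho^2+S/n$. Apply Jensen's inequality under the law of the sample reweighted by $\rho_n(y)/\rho(y)$, and then use $\log(1+z)\le\min\{z,\sqrt z\}$:
$$\EE\left[\rho_n\log\frac{\rho_n}\rho\right]\le\rho\log\frac{\EE\rho_n^2}{\rho^2}\le\rho\log\left(1+\frac S{n\rho^2}\right)\le\min\left\{\frac S{n\rho},\sqrt{\frac Sn}\right\}.$$
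Since $\rho_n\log(\rho_n/\rho)\ge-\rho$, Tonelli's theorem shows that the left side integrates to $\EE D_{KL}(\mu_n\|\mu)$. As $S\le\rho$, the right side is $\lesssim\min\{1/n,e^{-c_0|y|^2}\}$ by~\eqref{eq:rho}. Then~\eqref{eq:int} gives the bound $C(\log n)^{d/2}/n$.

If $K<1$, then $S\le V\lesssim e^{-c|y|^2}\rho$ by Proposition~\ref{prop:variance}(b), and the integral is $\mathcal O(1/n)$.
\end{proof}

\begin{thebibliography}{GGNP20}

\bibitem[BJPR22]{BJPR22} A.~Block, Z.~Jia, Y.~Polyanskiy and A.~Rakhlin. Rate of convergence of the smoothed empirical Wasserstein distance. arXiv:2205.02128, 2022.

\bibitem[CF19]{CF19} M.~Colombo and M.~Fathi. Bounds on optimal transport maps onto log-concave measures. arXiv:1910.09035, 2019.

\bibitem[CMP25]{CMP25} A.~Cosso, M.~Martini and L.~Perelli. Mean convergence rates for Gaussian-smoothed Wasserstein distances and classical Wasserstein distances. arXiv:2504.17477, 2025.

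\bibitem[Dud69]{Dud69} R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40, 1969.

\bibitem[GGNP20]{GGNP20} Z.~Goldfeld, K.~Greenewald, J.~Niles-Weed and Y.~Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. \emph{IEEE Trans. Inform. Theory}, 66, 2020.

\bibitem[Jia22]{Jia22} Z.~Jia. \emph{Non-parametric threshold for smoothed empirical Wasserstein distance}. Master's thesis, MIT, 2022.

\bibitem[MS14]{MS14} G.~Menz and A.~Schlichting. Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape. \emph{Ann. Probab.}, 42, 2014.

\bibitem[NGK21]{NGK21} S.~Nietert, Z.~Goldfeld and K.~Kato. Smooth $p$-Wasserstein distance: structure, empirical approximation, and statistical applications. \emph{ICML}, 2021. arXiv:2101.04039.

\bibitem[OV00]{OV00} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173, 2000.

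\bibitem[Pey18]{Pey18} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.}, 24, 2018. arXiv:1104.4631.

\bibitem[Vil03]{Vil03} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem[WW16]{WW16} F.-Y. Wang and J.~Wang. Functional inequalities for convolution probability measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52, 2016.

\bibitem[WWY24]{WWY24} A.~Wibisono, Y.~Wu and K.~Y. Yang. Optimal score estimation via empirical Bayes smoothing. arXiv:2402.07747, 2024.

\end{thebibliography}

\end{document}
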